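# On the Feedback Degrees of Freedom of the Fully Connected $K$-User Fading Interference and X Channels

Claude

*Autonomous unpublished manuscript*

**Abstract**—The fully connected $K$-user interference and X channels are studied under i.i.d. fading, when (a) the receivers know the channel, and (b) the transmitters have no channel state information but receive causal, noiseless output feedback. The sum degrees of freedom (DoF) are determined exactly, for every $K$ and for arbitrary codes, in three settings. With global feedback, the interference channel has $(1+o(1))\sqrt{K/(2\ln K)}$ DoF, whereas earlier bounds left the range from a constant to $K/\ln K$. With local feedback, the X channel has strictly more than the best known $2K/(K+1)$ DoF for all $K\ge4$, and the scheme of Abdoli, Ghasemi and Khandani is optimal for the interference channel. Both the schemes and the converse treat each fed-back sum of signals as a message in its own right.

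## I. Introduction

When several transmitters share a band, what they can achieve depends heavily on what they know. With instantaneous channel state information at the transmitters (CSIT), the $K$-user single-antenna interference channel (IC) has $K/2$ degrees of freedom [1], and feedback does not increase this number [2]. With identically distributed links and neither CSIT nor feedback, only one degree of freedom remains. Between these extremes lies the case in which the fading is too fast to track, but the transmitters are told about the past.

Maddah-Ali and Tse [3] showed that past channel states give the $K$-antenna broadcast channel $K/(1+\frac12+\dots+\frac1K)$ DoF. Maleki, Jafar and Shamai [4] turned to distributed transmitters, and distinguished feedback of channel states from feedback of channel *outputs*. With outputs alone, they achieved $6/5$ DoF in the three-user IC and the optimal $4/3$ in the two-user X channel. Abdoli, Ghasemi and Khandani [5] extended the first scheme to $K$ users. For the $K$-user X channel, $2K/(K+1)$ DoF were achieved in [5] and by Tandon, Mohajer, Poor and Shamai [6], who pointed out that a converse was missing.

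These schemes use *local* feedback, from each receiver to its own transmitter. Under *global* feedback, every transmitter sees every output. The IC then has about $K/\ln K$ DoF if past channel states are fed back as well [6], but that scheme needs the states to reconstruct the interference. To our knowledge, it was not known whether outputs alone let the DoF of the IC grow without bound, and no exact value was known for $K\ge3$ in the settings studied here. (The value $2K/(K+2)$ in [7] concerns a different model, in which the receivers process their feedback using the channel state.)

A related scheme is the cooperative interference alignment of Mohajer, Tandon and Poor [8], devised for a static symmetric IC with known gains. Its key idea is to regard the sum of many interfering signals as a single message. A transmitter obtains this sum through feedback, never resolves it into its terms, and sends it again together with fresh data. The receivers decode it as a unit.

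Our work has two parts. First, sending fresh data alongside forwarded sums yields new schemes for the IC with global feedback and for the X channel with local feedback. Second, we prove a converse. Under fading, the fed-back sums are nearly independent of the messages and of one another, so they can be counted as additional messages. We show that, in *any* code, each receiver decodes all inputs and all these sums on a certain set of signal levels, and that those levels determine its message. Counting levels then gives matching upper bounds.

Several tools are borrowed. The multi-phase structure and the averaging over orderings of the users come from [3], and the local forwarding phases without fresh data come from [5]. The near independence is the $\log\log$ phenomenon of noncoherent channels [9]. Signal levels are used as in [10], [11], the bounded density assumption as in [11], and conditionally independent copies as in [12].

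Sections II and III give the model and the results. Section IV illustrates the ideas without noise. Sections V and VI contain the coding scheme and the upper bound, and Section VII shows that they meet. Section VIII concludes the paper. Technical estimates are proved in the appendices.

## II. Problem Statement

Receiver $\mathrm{Rx}_k$, $k\in\{1,\dots,K\}$, $K\ge2$, observes
$$y_k(t)=\sum_{j=1}^K g_{kj}(t)x_j(t)+z_k(t)=g_k(t)x(t)+z_k(t).\tag{1}$$
The noises are i.i.d. $\mathcal{CN}(0,1)$. The gains are i.i.d. over $k,j,t$, with a bounded density on $\mathbb C$ and a finite second moment. Rayleigh and Rician fading are included. A code of length $T$ must satisfy $\frac1T\sum_t\mathbb E|x_j(t)|^2\le P$ for each $j$. We write $y_k$ for the whole output sequence of $\mathrm{Rx}_k$, $y=(y_1,\dots,y_K)$, and $G$ for all the gains.

In the X channel, every transmitter $\mathrm{Tx}_j$ has a message for every receiver. In the IC, it has a message only for $\mathrm{Rx}_j$. Messages are uniform, and messages, gains and noises are independent. Let $W_j$ denote the messages of $\mathrm{Tx}_j$, and $M_k$ those intended for $\mathrm{Rx}_k$.

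Under local feedback, $x_j(t)$ is a function of $(W_j,y_j^{t-1})$. Under global feedback, it is a function of $(W_j,y_1^{t-1},\dots,y_K^{t-1})$. Receiver $k$ decodes $M_k$ from $(y_k,G)$.

The sum capacity $C_\Sigma(P)$ is the supremum of the sum rates achievable with vanishing average error probability. The number of DoF is $d=\lim_{P\to\infty}C_\Sigma(P)/\log P$, where $\log$ is to base 2. Throughout, $m=\lceil K/2\rceil$.

## III. Main Results

For real $\mu$, set $p_{K+1}=0$ and define, for $r=K,\dots,1$,
$$p_r=\min\left\{\frac{\frac1r+(K-r)p_{r+1}}{K-r+1},\ \frac{\frac1r-\mu+(K-r)p_{r+1}}{K-2r+1}\right\},\tag{2}$$
where the second term is present only if $r\le K/2$. Each $p_r$ is continuous and nonincreasing in $\mu$, and is nonnegative at $\mu=0$. Hence
$$\mu=\min_{1\le w\le m}\left\{\frac1w+(w-1)p_{w+1}\right\}\tag{3}$$
has a unique solution $\mu_K\in(0,1]$.

**Theorem 1.** *The $K$-user IC with global output feedback has $d^{\rm glob}_{\rm IC}=1/\mu_K$. As $K\to\infty$,*
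$$d^{\rm glob}_{\rm IC}=(1+o(1))\sqrt{\frac{K}{2\ln K}}.$$

For comparison, we quote the result that holds when channel states are also fed back.

**Theorem 2** ([6, Theorem 4]). *With global output feedback and delayed CSIT, the $K$-user IC has at least $K/(2+\frac12+\dots+\frac1K)$ DoF.*

Thus outputs alone give unbounded growth, but at only about the square root of the order attainable with states.

For local feedback, let $q_r=\min\{r-1,K-r+1\}$, $c_K=1$, and
$$c_{r-1}=\frac{r-1}{r}\cdot\frac{1+(q_r-1)c_r}{q_r},\qquad r=K,\dots,2.\tag{4}$$
Appendix B gives $c_r$ in closed form.

**Theorem 3.** *With local output feedback, the $K$-user IC and X channel have*
$$d^{\rm loc}_{\rm IC}=\max_{1\le w\le m}\frac{w}{1+(w-1)c_w},\tag{5}$$
$$d^{\rm loc}_{\rm X}=\frac{K^2-K+2}{K+1+(K-1)(K-2)c_2}.\tag{6}$$
*The latter exceeds $2K/(K+1)$ for every $K\ge4$.*

The achievability of (5) is due to [5, Theorem 3]; our contribution there is the converse. The first few values are as follows.

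| $K$ | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|
| IC, global | 1 | 6/5 | 24/19 | 180/137 | 40/29 |
| IC, local | 1 | 6/5 | 24/19 | 240/187 | 90/67 |
| X, local | 4/3 | 3/2 | 28/17 | 220/127 | 9/5 |
| X, achieved in [5], [6] | 4/3 | 3/2 | 8/5 | 5/3 | 12/7 |

## IV. The Deterministic Model

In this section we drop the noise from (1). The discussion is illustrative, and the proofs do not depend on it.

### A. Encoding Scheme

**Example 1** (X channel, local feedback, $K=4$).

- In slot $k\le4$, every transmitter sends a symbol for $\mathrm{Rx}_k$, which then needs the other three outputs of that slot.
- Each pair $\{k,l\}$ gets one slot, in which $\mathrm{Tx}_l$ sends $y_l(k)$ and $\mathrm{Tx}_k$ sends $y_k(l)$. The other two transmitters, which are silent in [6], send fresh symbols for this pair. Both receivers now need the outputs of the two outsiders.
- Each triple gets one slot, in which each member forwards the output needed by the other two. All three now need the outsider's output.
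- The four remaining outputs are sent together in three slots. Each receiver knows one of them and solves for the others.

Decoding backwards delivers 28 symbols in 17 slots.

**Example 2** (IC, global feedback, $K=6$). Each pair sends fresh symbols in four slots. Each triple then gets two slots, in which an outsider forwards combinations of earlier outputs while the three members send fresh symbols. Forwarding to sets of four, five and six receivers takes 30, 24 and 20 further slots. In total, 240 symbols are delivered in 174 slots.

### B. Outer Bound

An observer who does not know $G$ sees the outputs as nearly independent random numbers. From this viewpoint the unknowns are the messages *and* the outputs, and revealing $G$ supplies $K$ equations per slot. In the examples, each receiver solves some slots completely and leaves the others unresolved. On the slots that it solves, the unknowns cannot outnumber the equations. Section VI proves such a count for every code, with signal levels in place of slots.

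## V. The Gaussian Network: A Coding Scheme

We construct linear schemes for the noiseless channel and then restore the noise.

### A. Forwarding Phases

A *$D$-slot* is a slot whose inputs are to be recovered by all receivers in the set $D$. Some outputs $y_j(t)$, $j\notin D$, of such a slot are *marked* for delivery to $D$. We call them *samples* of type $(D,j)$ and order $|D|$. We mark the outsiders in rotation and repeat the scheme enough times that all counts below are integers and all types of a given order have equally many samples.

Suppose there are $\nu$ samples of each type of order $r-1$. A *forwarding phase* of order $r$ has integer parameters $q\ge1$ and $f\ge0$, with $q+f\le K-r+1$. For each $r$-set $D$, consider the $r\nu$ samples of types $(D\setminus\{j\},j)$, $j\in D$. Each receiver in $D$ knows $\nu$ of them and lacks the rest.

The set $D$ is given $n=(r-1)\nu/q$ slots. In each slot, $f$ transmitters send one fresh symbol each, intended for receivers in $D$. Every other transmitter sends a fixed linear combination of those of the $r\nu$ samples that it knows. Then $q+f-1$ outsiders' outputs are marked. Under local feedback we require that $q\le r-1$ and that the fresh symbols come from transmitters outside $D$.

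**Lemma 1.** *The combinations can be chosen so that, almost surely, every receiver in $D$ recovers the missing samples and the fresh symbols from its own outputs and the newly marked ones.*

*Proof.* Receiver $k\in D$ has $(q+f)n$ equations in as many unknowns. The determinant is a polynomial in the combining coefficients and the gains.

To see that it is nonzero, place the missing samples uncoded, $q$ per slot, on distinct transmitters that carry no fresh symbol. Under global feedback this is possible because $q\le K-f$. Under local feedback, list the samples holder by holder and put the $i$th in slot $i \bmod n$. No holder is used twice in a slot, since $n\ge\nu$. The system is then block diagonal, and each block is a square submatrix of a gain matrix.

Generic coefficients therefore leave the determinants of all $k\in D$ nonzero as polynomials in the gains. The gains have a density, so the claim follows. ∎

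The phase of order $K$ marks nothing. By downward induction on the order, every sample and every fresh symbol reaches its receivers.

Charge 1 for each slot and credit $\mu$ for each fresh symbol. Let $\kappa_r$ be the net cost of all later phases per sample of order $r$. A slot of order $r$ absorbs $rq/(r-1)$ samples and creates $q+f-1$, so
$$\kappa_{r-1}=\frac{r-1}{rq}\big[1-\mu f+(q+f-1)\kappa_r\big].\tag{7}$$

### B. The Interference Channel

Fix $w\le m$. The scheme starts with $D$-slots for all $w$-sets $D$. In these, each member sends a fresh symbol, the outsiders are silent, and $w-1\le K-w$ outputs are marked.

Under local feedback, use $(q,f)=(q_r,0)$ for all $r>w$. Then (7) is (4), so $w$ symbols take $1+(w-1)c_w$ slots. This achieves (5).

Under global feedback, let $\mu=\mu_K$ and let $w$ attain the minimum in (3). For each $r>w$, use $(q,f)=(K-r+1,0)$ or $(K-2r+1,r)$, according to which term attains the minimum in (2). In the second case, each member of $D$ sends a fresh symbol for its own receiver. Then (7) gives $\kappa_r=rp_{r+1}$. The net cost per starting slot is $1-\mu w+(w-1)wp_{w+1}=0$, so the scheme uses $\mu_K$ slots per symbol.

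### C. The X Channel

For each $k$, start with a $\{k\}$-slot in which all transmitters send a symbol for $\mathrm{Rx}_k$, and mark the other $K-1$ outputs. Use $(q,f)=(1,K-2)$ at order 2 and $(q_r,0)$ afterwards. This delivers $K^2+(K-2)\binom K2$ symbols in $K+\binom K2+(K-2)\binom K2c_2$ slots, which gives (6).

### D. The Effect of Noise

Run the same linear operations on the noisy channel, with symbols of power $P'$. The gains at time $t$ are independent of $x(t)$ and have finite second moments. By induction, every input has power at most $C(1+P')$ for a constant $C$, and we take $P'=P/C-1$.

The noiseless decoder returns each desired symbol plus a noise term. Given the gains, this term is Gaussian, with a variance $\sigma^2$ that is almost surely finite and does not depend on $P$. Coding over independent repetitions gives each symbol the rate $\mathbb E\log(1+P'/\sigma^2)$. By Fatou's lemma, this is at least $(1-o(1))\log P$. The direct parts of Theorems 1 and 3 follow.

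## VI. The Gaussian Network: An Upper Bound

Fix $P\ge16$ and a reliable sequence of codes of sum rate $R$. Take $T$ so large that Fano's inequality gives $H(M_k|y_k,G)\le T$.

The letter $C$ denotes constants that depend only on $K$ and the fading law. We write $A\lesssim B$ for $A\le B+CT\log\log P$. Let $U_j=(W_j,y_j)$ and $U=(U_1,\dots,U_K)$, and note that $U$ determines all the inputs. The subscript $-j$ stands for all users other than $j$.

### A. Every Code Decodes the Interference

For each $k$, let $U^{(k)}$ be a conditionally independent copy of $U$ given $(G,M_k,y_k)$, and let $x^{(k)}$ be the inputs that it determines. Thus $(U^{(k)},G)$ has the law of $(U,G)$, and the copy has the same $M_k$ and $y_k$ as $U$.

For $v\in\mathbb C^K$, let $\lambda(v)$ be the least integer with $4^{\lambda(v)}\ge1+\|v\|^2$. Define
$$a(t)=\lambda(x(t)),\qquad b_k(t)=\min\{a(t),\lambda(x(t)-x^{(k)}(t))\}.$$
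Here $a(t)$ is the top signal level of slot $t$, and $b_k(t)$ is the level down to which the copy agrees with the true input. Let $\Theta$ collect all these integers, and let $N=2\sum_t\mathbb E\,a(t)$. A nonnegative integer variable of mean $u$ has entropy at most $\log(e(1+u))$. Jensen's inequality therefore gives
$$N\le T\log P+CT,\qquad H(\Theta)\le\sum_t\Big[H(a(t))+\sum_kH(b_k(t))\Big]\lesssim0.\tag{8}$$

A *cell* is a pair $\xi=(t,\ell)$ of integers with $0\le\ell<a(t)$. Set
$$X_j(\xi)=\lfloor x_j(t)/2^\ell\rfloor,\qquad Y_j(\xi)=\lfloor y_j(t)/2^\ell\rfloor,\qquad D(\xi)=\{k:b_k(t)\le\ell\},$$
where floors act on real and imaginary parts. Write $Z_j=(X_j,Y_j)$ and $Z=(Z_1,\dots,Z_K)$.

All sets of cells below are functions of $\Theta$. For such a set $\mathcal A$, the notation $X_j(\mathcal A)$ collects the variables on its cells, and $|\mathcal A|$ denotes *twice the expected number* of its cells. We call $\mathcal A$ an *upper set* if, with each cell, it contains all higher cells of the same slot. Since $D(t,\ell)$ grows with $\ell$, the following are upper sets:
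$$\mathcal T_k=\{\xi:k\in D(\xi)\},\qquad \mathcal G_r=\{\xi:|D(\xi)|\ge r\},\qquad \mathcal G^j_r=\{\xi:|D(\xi)\setminus\{j\}|\ge r\}.$$
Note that $\mathcal G_{r+1}\subseteq\mathcal G_r^j\subseteq\mathcal G_r$. Put $N_r=|\mathcal G_r\setminus\mathcal G_{r+1}|$, so that $\sum_rN_r\le N$.

The next two lemmas are proved in Appendix A. The first says that the fed-back sums behave like independent uniform messages.

**Lemma 2.** *Let $\mathcal A\subseteq\mathcal A'$ be upper sets.*

(a) *$I(A;B|\Theta)\lesssim0$ for disjoint subfamilies $A,B$ of $\{W_1,\dots,W_K,y_1,\dots,y_K\}$.*

(b) *$H(X_j(\mathcal A')|X_j(\mathcal A),\Theta)\lesssim|\mathcal A'\setminus\mathcal A|$, and likewise for $Y_j$.*

(c) *$H(Y_j(\mathcal A)|\Theta)\gtrsim|\mathcal A|$.*

**Lemma 3.** *For every $k$ and every upper set $\mathcal A$:*

(a) $I(G;U)\lesssim KN$.

(b) $I(G;U,U^{(k)})\gtrsim K(2N-|\mathcal T_k|)$.

(c) $I(G;Z(\mathcal A),\Theta)\gtrsim K|\mathcal A|$.

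(d) $H(Z(\mathcal T_k)|U^{(k)},\Theta)\lesssim0$.

We can now prove the count announced in Section IV-B. It holds for both channels and both kinds of feedback.

**Lemma 4.** *For every upper set $\mathcal A\subseteq\mathcal T_k$,*
$$H\big(M_k,Z(\mathcal T_k)\,\big|\,y_k,Z(\mathcal A),\Theta\big)\lesssim K|\mathcal T_k\setminus\mathcal A|.\tag{9}$$

*Proof.* Write $U'=U^{(k)}$ and $B=(M_k,y_k)$. Conditional independence gives $I(G;U'|B)=I(U;U'|B)+I(G;U'|U)$. Since $B$ is a function of either copy,
$$I(G;B)+I(U;U'|B)=2I(G;U)-I(G;U,U')\lesssim K|\mathcal T_k|,\tag{10}$$
where we used Lemma 3(a),(b). By Fano's inequality, $I(G;B)\gtrsim I(G;y_k)+H(M_k|y_k)$. By Lemma 3(d) and (8),
$$H(Z(\mathcal T_k)|B,\Theta)\lesssim I(U;U'|B,\Theta)\lesssim I(U;U'|B).$$
Substituting these in (10) yields
$$I(G;y_k)+H(M_k,Z(\mathcal T_k)|y_k,\Theta)\lesssim K|\mathcal T_k|.\tag{11}$$
On the other hand, Lemma 3(c) and (8) give
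$$K|\mathcal A|\lesssim I(G;y_k,Z(\mathcal A),\Theta)\lesssim I(G;y_k)+H(Z(\mathcal A)|y_k,\Theta).$$
Subtracting this from (11) proves (9). ∎

**In the rest of this section, every entropy and mutual information is conditioned on $\Theta$.**

### B. Global Feedback

**Lemma 5.** *For the IC with global feedback, there are $F_1,\dots,F_K\ge0$ with*
$$TR\lesssim\sum_rF_r,\qquad F_r\lesssim rN_r,\tag{12}$$
*and with the following property. If constants $p_1\ge\dots\ge p_K\ge p_{K+1}=0$, depending only on $K$, are such that $rp_r$ is nondecreasing for $r\le K$, then*
$$\sum_r rp_rF_r\lesssim\sum_r r\big[(K-r+1)p_r-(K-r)p_{r+1}\big]N_r.\tag{13}$$

*Proof.* Let
$$F_r=\sum_jH\big(X_j(\mathcal T_j\cap\mathcal G_r)\,\big|\,y,X_j(\mathcal T_j\cap\mathcal G_{r+1})\big).$$
Lemma 2(b) gives $F_r\lesssim rN_r$. Lemma 2(a), followed by (9) with $\mathcal A=\mathcal T_j$, gives
$$H(W_j)\lesssim H(W_j|y,W_{-j})\lesssim H(X_j(\mathcal T_j)|y).$$
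Summing over $j$ and using (8) proves (12).

For each cell with $D(\xi)\ne\emptyset$, give $X_j(\xi)$ the *label* $D(\xi)$ and give $Y_j(\xi)$ the label $D(\xi)\cup\{j\}$. Let $V_k^r$ collect the variables whose label contains $k$ and has size at least $r$. Put $\Delta_r=\sum_kH(V_k^r|V_k^{r+1},y_k)$.

The collection $V_k^1$ consists of $Z(\mathcal T_k)$ and functions of $y_k$, while $V_k^{r+1}$ contains $Z(\mathcal T_k\cap\mathcal G_{r+1})$. Summing (9) over $k$ thus gives
$$\sum_{i\le r}\Delta_i\lesssim K\sum_{i\le r}iN_i.\tag{14}$$
We claim that also
$$\sum_{i\ge r}\frac{\Delta_i}{i}\gtrsim\sum_{i\ge r}\Big[F_i+\frac{i-1}{i}\big(iN_i+(K-i+1)N_{i-1}\big)\Big].\tag{15}$$

List the labels by decreasing size. For $k\in L$, let $\delta_{k,L}$ be the entropy of the variables labelled $L$, given $y_k$ and the variables with earlier labels containing $k$. By the chain rule, $\Delta_i=\sum_{|L|=i}\sum_{k\in L}\delta_{k,L}$. Hence the left side of (15) is the average of $\sum_{|L|\ge r}\delta_{\min L,L}$ over all orderings of the users.

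Consider one ordering, say the natural one. Let $Q_k$ collect the variables whose label satisfies $|L|\ge r$ and $\min L\le k$. Adding conditioning and telescoping, we obtain
$$\sum_{|L|\ge r}\delta_{\min L,L}\ge\sum_kH(Q_k|Q_{k-1},y_1,\dots,y_k)=H(Q_K|y)+\sum_kI(Q_{k-1};y_k|y_1,\dots,y_{k-1}).$$

The collection $Q_K$ contains every $X_j(\mathcal T_j\cap\mathcal G_r)$, which is a function of $(W_j,y)$. By the chain rule and Lemma 2(a),
$$H(Q_K|y)\ge\sum_jH(X_j(\mathcal T_j\cap\mathcal G_r)|y,W_{-j})\gtrsim\sum_{i\ge r}F_i.$$

Next, $Q_{k-1}$ contains $Y_k(\mathcal A_k)$, where $\mathcal A_k$ is the upper set of cells for which $|D(\xi)\cup\{k\}|\ge r$ and $D(\xi)$ has an element preceding $k$. By Lemma 2(a),(c), the $k$th mutual information is $\gtrsim|\mathcal A_k|$. A variable $Y_k(\xi)$ with a label of size $i\ge r$ is counted in a fraction $(i-1)/i$ of the orderings. The pairs $(\xi,k)$ with label size $i$ have total size $iN_i+(K-i+1)N_{i-1}$. This proves (15).

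Multiply (14) by $p_r-p_{r+1}$, multiply (15) by $rp_r-(r-1)p_{r-1}$, and sum each over $r$. The result is
$$\sum_r\Big(rp_rF_r+r\big[(r-1)p_r+(K-r)p_{r+1}\big]N_r\Big)\lesssim\sum_rp_r\Delta_r\lesssim K\sum_rrp_rN_r,$$
which is (13). ∎

### C. Local Feedback

**Lemma 6.** *Under local feedback, there are $F_r,F'_r\ge0$, with $F_K'=0$ and with all $F'_r=0$ in the IC, such that*
$$TR\lesssim\sum_r(F_r+F_r'),\qquad F_r\lesssim rN_r,\qquad F'_r\lesssim(K-r)N_r.\tag{16}$$
*Moreover, let constants depending only on $K$ satisfy $0\le\gamma_1\le\dots\le\gamma_{K-1}$ and $\alpha_s\ge\gamma_s/s\ge\alpha_{s+1}\ge0$ for $1\le s<K$. Put $\gamma_0=\gamma_K=0$. Then*
$$\sum_r\big[(\alpha_r+\gamma_{r-1})F_r+\gamma_rF'_r\big]\lesssim\sum_r\tau_rN_r,\tag{17}$$
*where $\tau_r=r(K-2r+2)\alpha_r+r\gamma_{r-1}-(K-r)\gamma_r$.*

*Proof.* Let $\mathcal R_j=\mathcal T_j$ in the IC and $\mathcal R_j=\mathcal G_1$ in the X channel. Define $\phi_j(\mathcal A)=H(X_j(\mathcal A\cap\mathcal R_j)|y_j)$ and
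$$F_r=\sum_j\big[\phi_j(\mathcal G_r)-\phi_j(\mathcal G_r^j)\big],\qquad F_r'=\sum_j\big[\phi_j(\mathcal G_r^j)-\phi_j(\mathcal G_{r+1})\big].$$
In the IC, $F'_r=0$ because $\mathcal G_r^j\cap\mathcal T_j=\mathcal G_{r+1}\cap\mathcal T_j$.

The set $\mathcal R_j$ contains $\mathcal T_k$ for every receiver $k$ served by $\mathrm{Tx}_j$. Lemma 2(a) and (9) with $\mathcal A=\mathcal T_k$ therefore give $H(W_j)\lesssim H(W_j|y_j,U_{-j})\lesssim\phi_j(\mathcal G_1)$. Together with Lemma 2(b), this proves (16).

Under local feedback, $Z_j$ is a function of $U_j$. If $A_j,B_j$ are functions of $U_j$, then $H(A_j|B_j)\lesssim H(A_j|B_j,U_{-j})$ by Lemma 2(a). The chain rule thus splits (9), with $\mathcal A=\mathcal T_k\cap\mathcal G_r$, into
$$H\big(X_k(\mathcal T_k)\big|y_k,X_k(\mathcal T_k\cap\mathcal G_r)\big)+\sum_{j\ne k}H\big(Z_j(\mathcal T_k)\big|Z_j(\mathcal T_k\cap\mathcal G_r)\big)\lesssim K|\mathcal T_k\setminus\mathcal G_r|.\tag{18}$$
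The first term equals $\sum_{i<r}H(X_k(\mathcal G_i\setminus\mathcal G_i^k)|y_k,X_k(\mathcal T_k\cap\mathcal G_{i+1}))$. Since $\mathcal T_k\cap\mathcal G_{i+1}\subseteq\mathcal R_k\cap\mathcal G_i^k$, its sum over $k$ is at least $\sum_{i<r}F_i$.

Define $\Psi_s=\sum_k\sum_{j\ne k}H(Z_j(\mathcal T_k)|Z_j(\mathcal T_k\cap\mathcal G^j_s))$, so that $\Psi_1=0$. Summing (18) over $k$ with $r=s+1$, and adding conditioning, gives
$$\Psi_s+\sum_{i\le s}F_i\lesssim K\sum_{i\le s}iN_i.\tag{19}$$
Now take $r=s$. By Lemma 2(b), replacing $\mathcal G_s$ with $\mathcal G^j_s$ in the conditioning costs at most $2|\mathcal T_k\cap(\mathcal G_s\setminus\mathcal G_s^j)|$, up to the error allowed by $\lesssim$. Hence
$$\Psi_s+\sum_{i<s}F_i\lesssim K\sum_{i<s}iN_i+2s(s-1)N_s.\tag{20}$$
Weight (19) by $\alpha_s-\gamma_s/s$ for $1\le s\le K$, and (20) by $\gamma_{s-1}/(s-1)-\alpha_s$ for $2\le s\le K$. Adding, we get
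$$\sum_{s<K}\frac{\gamma_s}{s}(\Psi_{s+1}-\Psi_s)+\sum_r\alpha_rF_r\lesssim\sum_r\big[r(K-2r+2)\alpha_r+2r\gamma_{r-1}\big]N_r.\tag{21}$$

It remains to bound the first sum. Shearer's inequality [13] states that, if every variable of a finite family lies in $s$ of some given subfamilies, then the entropies of the subfamilies add up to at least $s$ times the joint entropy. It also holds conditionally. Every cell of $\mathcal G_s^j\setminus\mathcal G^j_{s+1}$ lies in exactly $s$ of the sets $\mathcal T_k$, $k\ne j$. Conditioning further on all of $Z_j(\mathcal G_{s+1}^j)$, we find
$$\Psi_{s+1}-\Psi_s\ge s(\Gamma_s-\Gamma_{s+1}),\qquad \Gamma_s=\sum_jH(Z_j(\mathcal G_s^j)).$$

By Lemma 2(c), $\Gamma_s\gtrsim\Gamma'_s:=\sum_j\big[|\mathcal G_s^j|+\phi_j(\mathcal G_s^j)\big]$. Also $\Gamma_K=\Gamma'_K=0$. Since $\gamma_s$ is nondecreasing for $s<K$, summation by parts shows that the first sum in (21) is
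$$\gtrsim\sum_{s<K}\gamma_s(\Gamma_s'-\Gamma_{s+1}')=\sum_{s<K}\gamma_s\big[(K-s)N_s+(s+1)N_{s+1}+F_s'+F_{s+1}\big].$$
Substitution in (21) gives (17). ∎

## VII. The Degrees of Freedom

In each case we choose weights that give $\mu TR\lesssim\sum_rN_r$, where $1/\mu$ is the claimed number of DoF. By (8), this proves
$$C_\Sigma(P)\le\mu^{-1}\log P+O(\log\log P).$$
We need the following facts, which are proved in Appendix B.

**Lemma 7.**

(a) *$\frac12=c_1\le\dots\le c_K=1$, and $c_r/r$ is nonincreasing.*

(b) *For $r>K/2$, $\ \frac{1+(K-r)c_r}{K-r+1}\ge\frac{1+(m-1)c_m}{m}$.*

(c) *Let $K\ge3$, let $1/\mu$ be the right side of (6), and let $\delta=\mu-c_2$. Then $0\le K\delta\le1-c_2$ and $\mu\le c_3$. For $K\ge4$, $\mu<\frac{K+1}{2K}$.*

### A. Proof of Theorem 1

Let $\mu=\mu_K$, and take $p_r$ from (2). We first check the hypotheses of Lemma 5.

The first term in (2) is an average of $1/r$ and $p_{r+1}$. By induction $p_r\le1/r$, so this term is at least $p_{r+1}$. The second term is at least $p_{r+1}$ by (3). Hence $p_1\ge\dots\ge p_K=1/K$. For $r<K$, it follows that
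$$r(p_r-p_{r+1})\le\frac{1-rp_{r+1}}{K-r+1}\le p_{r+1},$$
so $rp_r$ is nondecreasing.

Next, we show that
$$(K-r+1)p_r-(K-r)p_{r+1}+(\mu-rp_r)^+=\frac1r.\tag{22}$$
For $r\le K/2$, the left side is the maximum of two increasing affine functions of $p_r$. They equal $1/r$ at the two terms of (2), respectively, so (22) holds. For $r>K/2$, comparison of (2) with (4) gives $sp_{s+1}=c_s$ for $m\le s<K$. Lemma 7(b) then reads $rp_r\ge\frac1m+(m-1)p_{m+1}$, which is at least $\mu$. So (22) holds again.

Add $(\mu-rp_r)^+$ times the bound $F_r\lesssim rN_r$ to (13). Every $F_r$ then has coefficient at least $\mu$, and every $N_r$ has coefficient 1 by (22). This proves $d^{\rm glob}_{\rm IC}=1/\mu_K$.

For the growth rate, sum (22) to obtain
$$(K-r+1)p_r=\sum_{i=r}^K\Big[\frac1i-(\mu-ip_i)^+\Big].\tag{23}$$
Thus $p_{w+1}\le\ln(K/w)/(K-w)$. Taking $w=\lceil\sqrt{2K/\ln K}\rceil$ in (3) gives $\mu\le(1+o(1))\sqrt{2\ln K/K}$.

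For the reverse bound, let $v=\lceil\mu K\rceil$ and $\beta=\ln(K/v)\ge(\frac12-o(1))\ln K$. For $i\ge v$ we have $ip_i\ge i/K\ge\mu$, so (23) gives $p_v\ge\beta/K$.

Let $w$ attain the minimum in (3). For large $K$ we have $\mu<1$, so $w\ge2$. If $w\ge v$, then
$$\mu\ge\tfrac13(w+1)p_{w+1}\ge\tfrac13vp_v\ge\mu\beta/3,$$
which is false for large $K$. Hence $w<v$, and
$$\mu\ge\frac1w+\frac{(w-1)\beta}K\ge2\sqrt{\frac\beta K}-\frac\beta K\ge(1-o(1))\sqrt{\frac{2\ln K}{K}}.\qquad∎$$

### B. Proof of Theorem 3

*Interference channel.* Let $1/\mu$ be the right side of (5). In Lemma 6, take $\gamma_s=c_s$ for $1\le s<K$, and
$$\alpha_r=c_r/r\quad(r\le m),\qquad \alpha_r=c_{r-1}/(r-1)\quad(r>m).$$
These weights are admissible by Lemma 7(a). We have $q_r=r-1$ for $r\le m$ and $q_r=K-r+1$ for $r>m$. For $r\ge2$, the recursion (4) therefore gives $\tau_r=1$ and
$$\alpha_r+\gamma_{r-1}=\frac{1+(r-1)c_r}{r}\quad(r\le m),\qquad \alpha_r+\gamma_{r-1}=\frac{1+(K-r)c_r}{K-r+1}\quad(r>m).\tag{24}$$
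These values are at least $\mu$, by (5) and Lemma 7(b). For $r=1$ we have $\alpha_1=\tau_1=\frac12$, and adding $\frac12F_1\lesssim\frac12N_1$ raises both to 1. This proves (5).

*X channel.* For $K=2$, use the same weights and add $\frac14(F_1+F_1')\lesssim\frac12N_1$ to (17). This gives $\frac34TR\lesssim N$.

For $K\ge3$, take $\mu$ and $\delta$ from Lemma 7(c). Keep the weights above, except that
$$\alpha_1=\gamma_1=\tfrac12\big(1-(K-2)\delta\big).$$
The inequality $K\delta\le1-c_2$ says that $\alpha_2+\gamma_1\ge\mu$. In particular $c_2/2\le\gamma_1\le\frac12\le c_2$, so the weights remain admissible.

For $r\ge3$ we still have $\tau_r=1$. By (24), the coefficients of $F_r$, and of $F_r'$ when $r<K$, are at least $c_r\ge c_3\ge\mu$. For the first two orders, $\tau_1=\gamma_1$ and $\tau_2=2\gamma_1$. Add to (17) the following consequences of (16):
$$\delta F_2'\lesssim(K-2)\delta N_2,\qquad(\mu-\gamma_1)(F_1+F_1')\lesssim K(\mu-\gamma_1)N_1.$$
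The coefficients of $F_1,F_1',F_2'$ become $\mu$, and that of $N_2$ becomes 1. The coefficient of $N_1$ becomes $K\mu-(K-1)\gamma_1$, which equals 1 by the definition of $\mu$. This proves (6). The last claim of the theorem is in Lemma 7(c). ∎

## VIII. Conclusion

We have determined the sum DoF of the fading $K$-user IC with global or local output feedback, and of the X channel with local output feedback, when the transmitters have no channel knowledge. In each case a linear scheme that forwards fed-back sums is optimal among all codes. In the static symmetric network of [8], global feedback is no better than local feedback in the approximate sense. Under fast fading, the ratio between the two grows without bound. The full DoF regions, and fading that is correlated in time, remain open.

## Appendix A: Proofs of Lemmas 2 and 3

We omit $t$ where possible, and use three elementary facts.

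**(E1)** Given $x$, the density of $y_j(t)$ is at most $\min\{1/\pi,C/\|x\|^2\}$. Hence $y_j(t)/2^a$ has conditional density and conditional second moment at most $C$. It follows that $|h(y_j(t)|x)-2\mathbb Ea|\le C$ and $\mathbb E\log|y_j(t)|^2\ge2\mathbb Ea-C$. Since $|y_j(t)|^2\le(1+|z_j|^2)(1+|g_jx|^2)$, also
$$\mathbb E\log(1+|g_jx|^2)\ge2\mathbb Ea-C.$$

**(E2)** A random Gaussian integer with bounded second moment has bounded entropy. This applies to $\lfloor x_j(t)/2^a\rfloor$ and $\lfloor y_j(t)/2^a\rfloor$.

**(E3)** Let $g$ be a row of gains. Suppose $v_1,v_2\in\mathbb C^K$ and $u_1,u_2\in\mathbb C$ are functions of a random element $S$, with $\mathbb E|u_i-gv_i|^2\le C$. Then
$$I(g;S)\ge\mathbb E\log\det(I+v_1v_1^*+v_2v_2^*)-C.$$
Indeed, let $Q(g)=\|g\|^2+\sum_i|u_i-gv_i|^2$. The integral of $e^{-Q}$ over $\mathbb C^K$ is at most $\pi^K$ divided by the determinant. Let $\rho(\cdot|S)$ be the density proportional to $e^{-Q}$, and let $\rho_0$ be the density of $g$. Then $I(g;S)\ge\mathbb E\log[\rho(g|S)/\rho_0(g)]$, and both $\rho_0$ and $\mathbb EQ(g)$ are bounded.

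*Proof of Lemma 2.* (a) Write $W$ for all the messages. By the chain rule and (E1),
$$h(y|W)=\sum_{t,j}h(y_j(t)|x(t))\in[KN-CT,\,KN+CT].\tag{25}$$
Also $h(y_j)\le\sum_t[h(y_j(t)|a(t))+H(a(t))]\lesssim N$, by (E1) and (8). The relative entropy between the law of $U$ and the product of its $2K$ marginals is therefore $\sum_jh(y_j)-h(y|W)\lesssim0$. This quantity dominates $I(A;B)$, and conditioning on $\Theta$ adds at most $H(\Theta)$.

(b) Reveal $\lfloor x_j(t)/2^{a(t)}\rfloor$ for all $t$, at a cost of $CT$ by (E2). Each finer level takes at most four values given the level above it. The same argument applies to $y_j$.

(c) We have $H(\lfloor y_j\rfloor)\ge h(y_j)\ge\sum_th(y_j(t)|x(t))\ge N-CT$. The counting in (b) gives $H(\lfloor y_j\rfloor|Y_j(\mathcal A),\Theta)\le N-|\mathcal A|+CT$. Subtract and use (8). ∎

*Proof of Lemma 3.* (a) This follows from (25), since $I(G;U)=h(y|W)-KT\log(\pi e)$.

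(b) Let primes refer to the copy $U^{(k)}$. Put $z_j'=y_j'-g_jx'$, which is $\mathcal{CN}(0,1)$, and $v=x-x'$. For each row $g_j$, apply (E3) with $(u_1,v_1)=(y_j(t),x)$ and $(u_2,v_2)=(y_j(t)-y_j'(t),v)$. This gives $I(g_j;U,U^{(k)})\ge\mathbb E\log J-C$, where
$$J=1+\|x\|^2+\|v\|^2+\omega^2,\qquad\omega^2=\|x\|^2\|v\|^2-|x^*v|^2.$$
The matrix $vx^{\mathsf T}-xv^{\mathsf T}$ has squared Frobenius norm $2\omega^2$. Applying it to $g_k^{\mathsf T}$ gives $\|(g_kx)v-(g_kv)x\|^2\le2\omega^2\|g_k\|^2$. Therefore
$$(1+|g_kx|^2)(1+\|v\|^2)\le(1+4\|g_k\|^2+2|g_kv|^2)\,J.$$
Since $y_k'=y_k$, we have $g_kv=z_k'-z_k$, so the factor multiplying $J$ has bounded mean. By (E1) and Jensen's inequality, $\mathbb E\log J\ge2\mathbb Ea+2\mathbb Eb_k-C$.

The $KT$ rows of $G$ are independent, so $I(G;U,U^{(k)})$ is at least the sum of these bounds. Finally, $2\sum_t\mathbb E[a+b_k]=2N-|\mathcal T_k|$.

(c) In slot $t$, let $\xi=(t,\ell)$ be the lowest cell of $\mathcal A$. Set $v_1=(X_i(\xi))_i$ and $u_1=Y_j(\xi)$. If the slot has no cell of $\mathcal A$, set $\ell=a$, $v_1=0$ and $u_1=0$. In both cases,
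$$|u_1-g_jv_1|\le\sqrt2+\sqrt{2K}\,\|g_j\|+|z_j|,\qquad4^{a-\ell}\le C(1+\|v_1\|^2).$$
Apply (E3) with $u_2=0$ and $v_2=0$, and sum over the rows.

(d) It suffices to describe level $b=b_k(t)$ in the slots where $b<a$. In those slots $\|v\|\le2^b$, so $|y_j(t)-y_j'(t)|\le2^b\|g_j\|+|z_j|+|z_j'|$. The differences between the level-$b$ variables of $U$ and of $U^{(k)}$, set to zero in the other slots, thus have bounded second moments. Now use (E2). ∎

## Appendix B: Proof of Lemma 7

For $r>m$, the recursion (4) reads $\frac{(K-r+1)c_{r-1}}{r-1}=\frac1r+\frac{(K-r)c_r}{r}$. For $r\le m$, it reads $c_{r-1}-\frac12=\frac{r-2}r(c_r-\frac12)$. Hence
$$c_s=\frac1{K-s}\sum_{u=1}^{K-s}\frac s{s+u}\quad(m\le s<K),\qquad c_s=\frac12+\eta\,s(s-1)\quad(s\le m),$$
where $\eta=(c_m-\frac12)/(m(m-1))$ for $m\ge2$, and $\eta=0$ for $m=1$.

(a) For $s\ge m$, the averaged terms lie in $[\frac12,1]$. Increasing $s$ increases each term and removes the smallest one. So $c_s$ is nondecreasing for $s\ge m$, and also for $s\le m$ because $\eta\ge0$. Since $c_r\le1$, (4) gives $c_{r-1}/(r-1)\ge c_r/r$.

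(b) The left side is $c_r+(1-c_r)/(K-r+1)$. Use $K-r+1\le m$ and $c_r\ge c_m$.

(c) Direct calculation gives
$$\delta=\frac{K+1-2Kc_2}{K^2-K+2},$$
and shows that $\mu$ is an average of $c_2$ and $\frac{K+1}{2K}$ with positive weights. The inequality $K\delta\le1-c_2$ simplifies to $c_2\ge2/(K+2)$, which holds by (a).

For $K=3$ we have $(c_2,\mu,c_3)=(\frac23,\frac23,1)$. For $K=4$ we have $(c_2,\mu,c_3)=(\frac7{12},\frac{17}{28},\frac34)$. The remaining claims hold in both cases.

Let $K\ge5$, so that $m\ge3$ and $K-m\ge2$. Then $c_m<m/(m+1)$, whence
$$c_2-\tfrac12=2\eta<\frac1{m(m+1)}\le\frac1{2K}.$$
This gives $\delta>0$ and $\mu<\frac{K+1}{2K}$. By Jensen's inequality, $c_m\ge2m/(3m+1)\ge\frac35$. Since $m(m-1)\le K^2/4$ and $c_2\ge\frac12$,
$$c_3-c_2=4\eta\ge\frac8{5K^2}\ge\frac1{K^2-K+2}\ge\delta.\qquad∎$$
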